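\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Random bimolecular oscillators]{A sharp threshold for oscillation and chaos\\ in random bimolecular mass-action networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Erd\H{o}s--R\'enyi random reversible bimolecular network with $n$ species and about $cn$ reactions. Its capacity for complicated dynamics appears abruptly at an explicit constant $c^*=0.9767\ldots$. For $c<c^*$, with high probability, no choice of rate constants gives oscillation. For $c>c^*$, with high probability, suitable rate constants produce any prescribed robust dynamics on an attracting invariant manifold. In particular, the network admits stable limit cycles and strange attractors.

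The threshold is the same for mass-conserving networks. If every species has an inflow and an outflow, arbitrary dynamics occurs for all $c>\frac1{12}$, and this constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Boros and Hofbauer \cite{BH} analysed three minimal bimolecular oscillators and their mass-conserving versions. One reason to look for such examples is that inheritance theorems carry their limit cycles over to larger networks. Behind this lies a more basic question: when does a large bimolecular network have the capacity to oscillate?

Banaji \cite{Ban18} approached this question by enumerating small fully open networks. Anderson and Nguyen \cite{AN} introduced the random network in which each possible reversible bimolecular reaction on $n$ species is present with probability $p$. They showed that its deficiency is typically zero if $p\ll n^{-3}$ and positive if $p\gg n^{-3}$. Deficiency zero forbids oscillation, but positive deficiency does not imply it. Joshi, Kaihnsa, Nguyen, and Shiu \cite{JKNS} found thresholds for multistationarity in a block model that favours reactions between small complexes. To our knowledge, no threshold for oscillation or chaos has been determined.

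We determine it for the model of Anderson and Nguyen. Write $p=8c/n^3$, so that there are about $c$ reversible reactions per species. The following hold with probability tending to one.
\begin{enumerate}[(i)]
\item For $c<c^*=0.9767\ldots$ the deficiency is zero.
\item For $c>c^*$ the network admits any prescribed robust dynamics on a closed manifold. It also admits $2^{n^{1/4-o(1)}}$ stable limit cycles in one stoichiometric class.
\item With inflows and outflows of all species, the conclusion of (ii) holds already for $c>\frac1{12}$.
\end{enumerate}
Thus, outside a window of $o(n)$ reactions, the Deficiency-Zero Theorem is the only obstruction to arbitrary dynamics in a typical network. The constant $c^*$ is the satisfiability threshold of random $4$-XORSAT.

These oscillations do not come from small subnetworks: for fixed $c$, every subnetwork of bounded size typically has deficiency zero. We use a notion of \emph{minor} instead, in which a large set of species, tied together by fast reactions, acts as a single species.

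Section~\ref{sec:prelim} recalls the results we need. Section~\ref{sec:minor} shows that a network with a large complete minor admits arbitrary dynamics. Sections~\ref{sec:random} and~\ref{sec:open} find such minors in random networks without and with flows.

\section{Preliminaries}\label{sec:prelim}

We write $e_i$ for the unit vectors and $\one$ for the all-ones vector. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\subsection{Reaction networks and mass-action systems}

A \emph{complex} on the species $\X_1,\dots,\X_n$ is a vector $\alpha\in\mathbb{Z}^n_{\ge0}$, and its \emph{molecularity} is $\one\cdot\alpha$. A reaction $\alpha\to\beta$ with rate constant $\kappa>0$ contributes the term $\kappa x^\alpha(\beta-\alpha)$ to $\dot x$. The \emph{reaction vectors} $\beta-\alpha$ span the \emph{stoichiometric subspace} $S$. The invariant sets $(x+S)\cap\R^n_+$ with $x\in\R^n_+$ are the \emph{positive stoichiometric classes}.

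All networks in this paper are reversible. We count $\alpha\rightleftarrows\beta$ as one reaction, with two independent rate constants. A reaction is \emph{proper} if it has the form $\X_i+\X_j\rightleftarrows\X_{i'}+\X_{j'}$ with four distinct species. The \emph{fully open extension} of a network is obtained by adding $0\rightleftarrows\X_i$ for every $i$.

\subsection{Deficiency and injectivity}

The first theorem is a special case of the Deficiency-Zero Theorem \cite{Fei}.

\begin{theorem}\label{thm:dzt}
A reversible network with linearly independent reaction vectors has deficiency zero. For all rate constants, each positive stoichiometric class contains exactly one equilibrium, and this equilibrium is the strict minimum of a strict Lyapunov function. In particular, it is the only nonempty compact invariant set in the class.
\end{theorem}

By the recent preprints \cite{OAI,LNWH}, this equilibrium attracts its whole positive class. We do not need this fact.

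A \emph{cycle} of length $j\ge2$ consists of $j$ distinct species and $j$ distinct reactions, arranged alternately in a circle so that each reaction involves its two neighbours. The next theorem is a special case of the species--reaction graph criterion \cite{CF}.

\begin{theorem}\label{thm:sr}
If a network of proper reactions has no cycle, then its fully open extension has at most one positive equilibrium for all rate constants.
\end{theorem}

\subsection{Attracting invariant manifolds}

A compact invariant $C^2$ manifold of a flow is \emph{normally attracting} if there are $K,\vartheta>0$ such that, at each of its points and for all $t\ge0$, the linearised time-$t$ map on the normal bundle has norm at most $Ke^{-\vartheta t}\min(1,m_t)^2$. Here $m_t$ is the smallest singular value of the linearised map on the tangent space. Such manifolds persist under $C^2$-small perturbations of the vector field, and they move little in the $C^2$ topology \cite{Fen71,HPS}.

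A \emph{behaviour} is a closed manifold $\Sigma$, not necessarily connected, together with a nonempty $C^1$-open set $\mathcal U$ of vector fields on $\Sigma$. A vector field $G$ \emph{exhibits} the behaviour if there is a $C^2$ embedding $\iota$ of $\Sigma$ onto a normally attracting invariant manifold of $G$ with $\iota^*G\in\mathcal U$. A network \emph{admits} the behaviour if, for some positive rate constants, its vector field on some positive stoichiometric class exhibits it.

For example, the nowhere vanishing fields on a union of $N$ circles give $N$ hyperbolic stable limit cycles. On $\Sigma=S^3$ one may take the fields with a geometric Lorenz attractor, or those with a hyperbolic strange attractor.

Every behaviour is exhibited by a polynomial vector field. Indeed, take a smooth $X\in\mathcal U$, embed $\Sigma$ in some $\R^d$, and let $\operatorname{pr}$ be the nearest-point projection onto $\Sigma$. For large $\Lambda$, the field $X(\operatorname{pr}x)-\Lambda(x-\operatorname{pr}x)$ exhibits the behaviour. So does any sufficiently good polynomial $C^2$ approximation of it.

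\begin{theorem}\label{thm:fen}
Let $h$ be a smooth map on an open set, and let $f$ and $g$ be smooth near the points $(u,h(u),0)$. Assume that, at these points, $g=0$ and all eigenvalues of $D_vg$ have negative real part. If $\dot u=f(u,h(u),0)$ exhibits a behaviour, then so does
\[
\dot u=f(u,v,\eta),\qquad \eta^j\dot v=g(u,v,\eta)
\]
for $j\in\{1,2\}$ and all small $\eta>0$. The variable $v$ may be absent.
\end{theorem}

This is Fenichel's slow manifold theorem \cite{Fen79} combined with the persistence just recalled. The flow on the slow manifold converges in $C^2$ to the reduced flow, and the contraction towards the slow manifold, of order $\eta^{-j}$, dominates all other rates.

\subsection{Random networks}

In the random network $\N(n,p)$, every pair of distinct complexes of molecularity at most two is joined by a reversible reaction, independently with probability $p$. Its \emph{mass-conserving part} consists of the reactions between complexes of molecularity exactly two. We always write
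\[
p=8c/n^3,
\]
where $c$ may depend on $n$. There are $3\binom n4$ possible proper reactions and $O(n^3)$ others, so the expected number of reactions is $(1+o(1))cn$.

We also use a sequence of independent, uniformly random proper reactions. For constants $c'<c<c''$ there is a standard coupling under which, w.h.p., the proper reactions of $\N(n,p)$ include the first $\lfloor c'n\rfloor$ terms of the sequence and are among the first $\lfloor c''n\rfloor$.

\subsection{Random hypergraphs}

Let $\lambda^*=3.5935\ldots$ be the positive root of $\lambda(1-e^{-\lambda})=4(1-e^{-\lambda}-\lambda e^{-\lambda})$, and put
\[
c^*=\frac{\lambda^*}{4(1-e^{-\lambda^*})^3}=0.9767\ldots.
\]
The \emph{$2$-core} of a hypergraph is its largest subhypergraph of minimum degree at least two. In a \emph{loose path}, consecutive edges share exactly one vertex and all other pairs of edges are disjoint.

\begin{theorem}\label{thm:hyper}
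Fix $c>0$ and choose $\lfloor cn\rfloor$ four-element subsets of an $n$-element set independently and uniformly. The following statements hold w.h.p.
\begin{enumerate}[(i)]
\item If $c<c^*$, the incidence vectors of the subsets are linearly independent over $\mathbb F_2$.
\item If $c$ is close to $c^*$, the $2$-core has $(\nu+o(1))n$ vertices and $(\nu'+o(1))n$ edges. Here $\nu=1-e^{-\lambda}-\lambda e^{-\lambda}$, $\nu'=\lambda(1-e^{-\lambda})/4$, and $\lambda$ is the largest root of $\lambda=4c(1-e^{-\lambda})^3$.
\item If $c>\frac1{12}$, there is a loose path with at least $\theta n$ edges, for some $\theta=\theta(c)>0$.
\end{enumerate}
\end{theorem}

Statement (i) is due to Pittel and Sorkin \cite{PS}. They prove solvability for a uniformly random right-hand side, which is equivalent, since the conditional probability of solvability is $2^{-\text{corank}}$. For (ii) see \cite{Mol,PS}, and for (iii) see \cite{CGH}. Note that $\nu$ and $\nu'$ are continuous near $c^*$, where both equal $0.8736\ldots$.

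Finally, a random graph on $N$ vertices with edge probability $2/N$ has w.h.p.\ a path of length linear in $N$ \cite{AKS}.

\section{Complete minors}\label{sec:minor}

Banaji \cite{Ban20} showed that oscillation survives the addition of fast reversible reactions whose new species have small concentrations. The first proposition is a variant of his construction, in which these species may also take part in slow reactions.

Consider a reversible network and a set $P$ of its species. Regard $\R^P$ as a coordinate subspace of $\R^n$ and put $S_P=S\cap\R^P$. Let $\mathcal B$ be a set of reactions whose vectors are a basis of a complement $B$ of $S_P$ in $S$. Then $B\cap\R^P=0$, and we let $\pi\colon B\oplus\R^P\to\R^P$ be the projection along $B$.

\begin{proposition}\label{prop:fast}
There is a smooth map $\hat x\colon\R^P_+\to\R^n_+$ with
\begin{equation}\label{eq:mono}
\hat x(y)^v=y^{\pi(v)}\qquad\text{for all }v\in B\oplus\R^P
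\end{equation}
and with the following property. For any constants $\kappa_{\alpha\to\beta}\ge0$, the network admits every behaviour exhibited by
\begin{equation}\label{eq:red}
\dot y=\sum_{\alpha\to\beta}\kappa_{\alpha\to\beta}\,\hat x(y)^\alpha\,\pi(\beta-\alpha)
\qquad\text{on }(\one+S_P)\cap\R^P_+.
\end{equation}
\end{proposition}

\begin{proof}
Orient the reactions in $\mathcal B$ as $\alpha_j\to\beta_j$, and let $\Gamma$ be the matrix of their vectors. Split its rows into $\Gamma_P$ and $\Gamma_O$, where $O$ is the set of species outside $P$. Since $B\cap\R^P=0$, the matrix $\Gamma_O$ is injective.

For $\delta>0$, parametrise a stoichiometric class by
\[
x_P=y+\delta\Gamma_P\xi,\qquad x_O=\delta z,\qquad z=\one+\Gamma_O\xi,
\]
with $y\in\one+S_P$ and $\xi\in\R^{\mathcal B}$. Put $\tilde x=(x_P,z)$. Give each reaction $\alpha\to\beta$ the rate $(\kappa_{\alpha\to\beta}+\delta)\tilde x^\alpha$. Add $\delta^{-1}\tilde x^\alpha$ to this if the reaction or its reverse lies in $\mathcal B$. This is mass-action kinetics with positive rate constants, and the differential equation reads
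\[
\dot y=\sum_{\alpha\to\beta}(\kappa_{\alpha\to\beta}+\delta)\,\tilde x^\alpha\,\pi(\beta-\alpha),
\qquad
\delta^2\dot\xi_j=\tilde x^{\alpha_j}-\tilde x^{\beta_j}+O(\delta).
\]
The right-hand sides are smooth up to $\delta=0$.

At $\delta=0$, the right-hand sides of the fast equations vanish if and only if $\Gamma_P^\top\log y+\Gamma_O^\top\log z=0$. This says that $\xi$ is a critical point of
\[
\sum_{i\in O}(z_i\log z_i-z_i)+\xi\cdot\Gamma_P^\top\log y .
\]
On the polyhedron $\{\xi\colon z>0\}$, this function is strictly convex, grows superlinearly, and has infinite slope at the boundary. So it has exactly one critical point $h(y)$ for each $y\in\R^P_+$.

The Jacobian matrix of the fast equations at $h(y)$ is
\[
-\diag(\tilde x^{\alpha_j})\,\Gamma_O^\top\diag(1/z)\,\Gamma_O .
\]
Its eigenvalues are negative, and $h$ is smooth. Let $\hat x(y)=(y,\one+\Gamma_Oh(y))$. Then $\log\hat x(y)\perp B$, which gives \eqref{eq:mono}. Theorem~\ref{thm:fen} gives the rest.
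\end{proof}

We say that a reversible network has a \emph{complete minor of order $k$} if there are disjoint nonempty sets of species $T_1,\dots,T_k$, and a set $\mathcal C$ of reactions whose vectors span a space $C$, with the following properties.
\begin{enumerate}[(M1)]
\item If $i$ and $j$ lie in the same $T_a$, then $e_i-e_j\in C$.
\item For each $a$, some vector $w_a\perp C$ equals $1$ on $T_a$ and $0$ on the other sets $T_b$.
\item For all $a,b,a',b'$, not necessarily distinct, the network has a reaction $\X_i+\X_j\rightleftarrows\X_{i'}+\X_{j'}$ with $i\in T_a$, $j\in T_b$, $i'\in T_{a'}$, $j'\in T_{b'}$.
\end{enumerate}
This property is preserved when species and reversible reactions are added.

For a polynomial vector field $F$ on $\R^d$, let $\mathcal M\subseteq\mathbb Z^d_{\ge0}$ be the set of exponents of the monomials that divide a monomial of $F$ or one of the $d$ variables. The \emph{size} of $F$ is $d+|\mathcal M|$.

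\begin{theorem}\label{thm:minor}
A reversible network with a complete minor of order $k$ admits every behaviour that is exhibited by a polynomial vector field of size at most $k$.
\end{theorem}

The proof uses two known devices. Monomials are represented by fast species, as in the chemical realisation of polynomial systems \cite{Wil,Ple}. One species serves as a homogenising variable, as in \cite{BBH,BH}. We must also deal with the rest of the network, which may or may not conserve mass.

\begin{proof}
Let $F$ be such a field. Give $d+|\mathcal M|$ of the sets $T_a$ the names $\U_1,\dots,\U_d$ and $\Z_\mu$ for $\mu\in\mathcal M$. Write $\Y_0=\Z_0$ and $\Y_a=\Z_{e_a}$ for $1\le a\le d$. A reaction between these names stands for a corresponding reaction provided by (M3). Let $P$ contain one species from each of $\Y_0,\dots,\Y_d$, with coordinates $y_0,\dots,y_d$. Put $u=(y_1/y_0,\dots,y_d/y_0)$.

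We first choose the fast reactions. Take a basis of $C$ from $\mathcal C$, together with the reactions
\begin{equation}\label{eq:aux}
\U_a+\Y_a\rightleftarrows2\Y_0\quad(1\le a\le d),\qquad
\Z_{\mu-e_a}+\Y_a\rightleftarrows\Z_\mu+\Y_0\quad(|\mu|\ge2).
\end{equation}
In the second family we choose, for each $\mu$, one index $a$ with $\mu_a>0$.

These reactions are linearly independent modulo $\R^P$. Indeed, $C\cap\R^P=0$ by (M2). Moreover, the vectors $w$ attached to the sets $\U_a$ and $\Z_\mu$, $|\mu|\ge2$, are orthogonal to $C+\R^P$, and their products with the reaction vectors of \eqref{eq:aux} form an invertible triangular matrix.

Extend this family to a maximal set $\mathcal B$ of reactions that are independent modulo $\R^P$. Then $S=B\oplus S_P$, so Proposition~\ref{prop:fast} applies. By (M1) and \eqref{eq:aux}, the unit vectors of the species in the named sets lie in $B\oplus\R^P$, with projections
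\[
\pi(\U_a)=2e_0-e_a,\qquad \pi(\Z_\mu)=(1-|\mu|)e_0+\sum_{a=1}^d\mu_ae_a .
\]
By \eqref{eq:mono}, the reactions
\[
\Z_\mu+\Y_0\to\Z_\mu+\Y_a\qquad\text{and}\qquad\Z_\mu+\Y_0\to\Z_\mu+\U_a
\]
contribute to \eqref{eq:red} arbitrary nonnegative multiples of $y_0^2u^\mu(e_a-e_0)$ and $-y_0^2u^\mu(e_a-e_0)$, respectively.

Two things follow. First, $S_P$ contains $\one^\perp\subseteq\R^P$. Second, for every linear map $A\colon\R^d\to\one^\perp$ and every $\eta>0$, these reactions produce the vector field
\[
G_\eta(y)=\eta\,y_0^2\,AF\bigl((u-\one)/\eta\bigr),
\]
because all monomials $u^\mu$ of the translated polynomial have $\mu\in\mathcal M$. Define $L\colon\R^P\to\R^d$ by $(Ls)_a=s_a-s_0$. Its kernel is $\R\one$.

Suppose that $S_P=\one^\perp$. Let $A$ be the inverse of $L|_{\one^\perp}$, and write $y=\one+\eta s$ with $s\in\one^\perp$. Then $\dot y=G_\eta(y)$ becomes
\[
\dot s=AF(Ls)+O(\eta).
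\]
At $\eta=0$ this is conjugate to $F$ by $L$. Theorem~\ref{thm:fen} and Proposition~\ref{prop:fast} finish this case.

Otherwise $S_P=\R^P$. Since $\pi(S)=S_P$, some reaction $\alpha\rightleftarrows\beta$ has $\omega=\pi(\beta-\alpha)\notin\one^\perp$. Give both of its directions the constant $1/\eta$. By \eqref{eq:mono}, equation \eqref{eq:red} becomes
\[
\dot y=G_\eta(y)+\eta^{-1}\hat x(y)^\alpha(1-y^\omega)\,\omega .
\]
Let $\Pi$ be the orthogonal projection onto $\omega^\perp$. As $\one\cdot\omega\ne0$, both $\Pi\colon\one^\perp\to\omega^\perp$ and $L\colon\omega^\perp\to\R^d$ are isomorphisms. Let $A$ be the inverse of their composition. With $y=\one+\eta(s+\sigma\omega)$, where $s\in\omega^\perp$ and $\sigma\in\R$, we obtain
\[
\dot s=\Pi AF\bigl(L(s+\sigma\omega)\bigr)+O(\eta),\qquad
\eta\dot\sigma=-\hat x(\one)^\alpha|\omega|^2\sigma+O(\eta).
\]
The right-hand sides are smooth up to $\eta=0$. The reduced equation $\dot s=\Pi AF(Ls)$ is again conjugate to $F$ by $L$, and we conclude as before.
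\end{proof}

\section{Random bimolecular networks}\label{sec:random}

We call a set $R$ of species \emph{rigid} in a network if $e_i-e_j\in S$ for all $i,j\in R$. The maximal rigid sets partition the species. We first show that above $c^*$ one of them is very large.

\begin{proposition}\label{prop:rigid}
If $\liminf c>c^*$, then w.h.p.\ the network formed by the proper reactions of $\N(n,p)$ has a rigid set with at least $0.87n$ species.
\end{proposition}

\begin{proof}
It suffices to consider the first $\lfloor(c^*+\varepsilon)n\rfloor$ terms of the random sequence, for a fixed $\varepsilon>0$. Choose $c_0<c^*$ so close to $c^*$ that $\nu>0.873$ and $\nu-\nu'<\varepsilon/2000$ in Theorem~\ref{thm:hyper}(ii). Let $W$ be the set of species in the $2$-core of the first $\lfloor c_0n\rfloor$ reactions.

Independence over $\mathbb F_2$ implies independence over $\R$. So by Theorem~\ref{thm:hyper}, w.h.p.\ $|W|\ge0.873n$ and the reactions inside $W$ span a subspace of $\R^W$ of codimension at most $\varepsilon n/2000$.

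Now add the remaining reactions one at a time, keeping only those inside $W$. Suppose that, at some stage, all rigid sets have fewer than $0.87n$ species. Fix the first three species of the next reaction in $W$. If two choices $j,j'$ of the fourth species both give a vector in the current span, then $e_j-e_{j'}$ lies in that span. Hence such choices form a rigid set. The next reaction therefore lies inside $W$ and increases the rank with probability at least
\[
0.873^3\,(0.873-0.87)-o(1)>0.001 .
\]
There are at least $\varepsilon n-1$ steps, and the rank can increase at most $\varepsilon n/2000$ times. By the law of large numbers, w.h.p.\ the supposition fails at some stage.
\end{proof}

We come to the main result. Put $k_n=\lfloor n^{1/4}/\log n\rfloor$.

\begin{theorem}\label{thm:main}
Let $\N$ be $\N(n,p)$ or its mass-conserving part. The following statements hold w.h.p.
\begin{enumerate}[(i)]
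\item If $\limsup c<c^*$, then $\N$ has deficiency zero. For all rate constants, the only nonempty compact invariant set in a positive stoichiometric class is its unique equilibrium.
\item If $\liminf c>c^*$, then $\N$ has a complete minor of order $k_n$.
\item If $\liminf c>c^*$, then $\N$, and every reversible network containing it, admits all behaviours that are exhibited by polynomial vector fields of size at most $k_n$. In particular,
\begin{enumerate}[(a)]
\item it admits any behaviour fixed in advance;
\item for suitable rate constants, one positive stoichiometric class contains at least $2^{k_n/5}$ hyperbolic stable limit cycles.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (i), we show that all reaction vectors of $\N(n,p)$ are independent over $\mathbb F_2$ and apply Theorem~\ref{thm:dzt}. Fix $c''<c^*$ with $c''>\limsup c$. Let $H\subseteq\mathbb F_2^n$ be the span of the first $\lfloor c''n\rfloor$ terms of the random sequence. W.h.p.\ these terms are independent and include all proper reactions of $\N(n,p)$.

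Let $Q_t$ be the probability that a sum of $t$ independent, uniformly random unit vectors lies in $H$. By orthogonality of characters,
\[
Q_t=\mathbb E\,b(w)^t,\qquad b(w)=\frac1n\sum_{i=1}^n(-1)^{w_i},
\]
where, given $H$, the vector $w$ is uniform in $H^\perp$. Theorem~\ref{thm:hyper}(i), applied with one more subset, gives $Q_4\to0$. Since $|b|\le1$, we have $Q_t\le\mathbb E\,b^2\le Q_4^{1/2}\to0$ for all $t\ge2$.

Only $O(n^2)$ possible reactions involve at most two species, so w.h.p.\ none of them is present. The remaining improper reactions have the forms
\[
\X_i+\X_j\rightleftarrows\X_i+\X_l,\qquad 2\X_i\rightleftarrows\X_j+\X_l,\qquad \X_i\rightleftarrows\X_j+\X_l .
\]
Their number is bounded in probability, and they are independent of $H$. Given their number and forms, their vectors modulo $2$ are, up to an error $o(1)$ in total variation, independent sums of two or three random unit vectors. By the bound on $Q_t$, w.h.p.\ no nonempty subfamily has its sum in $H$. This proves (i).

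\medskip
To prove (ii), we use only proper reactions. Fix $\varepsilon>0$ with $\liminf c>c^*+3\varepsilon$, and put $c_1=c^*+\varepsilon$. We may assume that $\N$ contains three independent random sets $\N_1,\N_2,\N_3$ of proper reactions, with probabilities
\[
p_1=8c_1/n^3,\qquad p_2=p_3=8\varepsilon/n^3 .
\]
Fix $0<\delta\le0.01$ with $c_1(1-\delta)^3>c^*$. We shall need the constants
\[
M=4(1-e^{-0.95})=2.453\ldots,\qquad M_0=0.86^2M=1.814\ldots,
\]
which satisfy $M_0^2>M$. Let $\ell$ be a large integer, chosen below and independent of $n$.

\emph{Step 1: growing trees.} We explore $\N_1$ and grow $r=\lfloor\delta n/(6M^\ell)\rfloor$ rooted trees, one after another. At the start every species is \emph{fresh}. A species ceases to be fresh when it becomes a \emph{node} or a \emph{partner}.

Each tree begins with a fresh species, which becomes a node of depth $0$. At each node $\X$ of depth less than $\ell$ we make four trials. In a trial we inspect, one by one, up to $\lfloor0.95/p_1\rfloor$ reactions that consist of $\X$ and three fresh species and have not been inspected before. We stop as soon as one belongs to $\N_1$. If this reaction is
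\begin{equation}\label{eq:link}
\X+\mathsf A\rightleftarrows\X'+\mathsf A',
\end{equation}
then $\X'$ becomes a node, a child of $\X$, and $\mathsf A,\mathsf A'$ become the partners of this edge. The choice between the two species on the right is made by a fixed rule.

As long as $(1-\delta)n$ species are fresh, there are enough reactions for all four trials, since
\[
3\binom{\lfloor(1-\delta)n\rfloor}{3}p_1\to4c_1(1-\delta)^3>4\cdot0.95 .
\]
Reactions inspected at other nodes are not among them, because those nodes are not fresh. Each trial thus succeeds with the same probability $1-e^{-0.95}+o(1)$, whatever happened before.

We can therefore couple the trees with independent Galton--Watson trees of mean offspring $M+o(1)$, cut off at depth $\ell$. One tree uses on average at most $3\sum_{j\le\ell}M^j+o(1)<5.1M^\ell$ species. By the law of large numbers, w.h.p.\ the exploration is completed using fewer than $\delta n$ species. Let $D$ be the set of all nodes.

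\emph{Step 2: revealing a rigid set.} Every inspected reaction involves a node. So, given the exploration, the reactions of $\N_1$ that avoid $D$ form a random network $\N_0$ of the original kind, on the other $n'\ge(1-\delta)n$ species. Its value of $c$ is at least $c_1(1-\delta)^3>c^*$. By Proposition~\ref{prop:rigid}, w.h.p.\ it has a maximal rigid set with at least $0.87n'$ species, and this set is unique.

Let $R$ be a uniformly random subset of it with $\lfloor0.86n'\rfloor$ elements. If there is no such rigid set, choose $R$ uniformly among all $n'$ species. The law of $\N_0$ is invariant under permutations of these species. Hence, given the exploration, $R$ is a uniformly random subset of the prescribed size. Note that $|R|\ge0.85n$.

Call an edge of a tree \emph{good} if both its partners lie in $R$. The partners are distinct species outside $D$. Any bounded number of them therefore fall into $R$ asymptotically independently, each with probability $0.86+o(1)$. So the component of a root under good edges converges in law to the first $\ell$ generations of a Galton--Watson tree with binomial offspring of mean $M_0>1$. The components of two different roots are asymptotically independent.

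Generation $\ell$ of the limiting tree has mean $M_0^\ell$ and second moment $O(M_0^{2\ell})$. By the Paley--Zygmund inequality, it has at least $M_0^\ell/2$ members with probability at least $q$, where $q>0$ does not depend on $\ell$. By Chebyshev's inequality, w.h.p.\ at least $qr/2$ of the root components have at least $M_0^\ell/2$ nodes. We call these components \emph{clusters}.

\emph{Step 3: joining the clusters.} Say that two clusters are \emph{linked} if $\N_2$ contains a reaction \eqref{eq:link} with $\X$ in the first, $\X'$ in the second, and $\mathsf A,\mathsf A'\in R$. There are at least
\[
\tfrac14M_0^{2\ell}\,|R|(|R|-1)\ge\tfrac16M_0^{2\ell}n^2
\]
such possible reactions, and different pairs of clusters use different reactions. So, for large $n$, pairs are linked independently with probability at least $\varepsilon M_0^{2\ell}/n$.

The product of this probability and the number of clusters is at least
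\[
\frac{q\delta\varepsilon}{13}\Bigl(\frac{M_0^2}{M}\Bigr)^{\ell}.
\]
We choose $\ell$ so that this exceeds $2$. By \cite{AKS}, w.h.p.\ there is a path of at least $\theta n$ linked clusters, for a constant $\theta>0$.

Cut this path into $k_n$ consecutive pieces, each with at least $\lfloor\theta n/k_n\rfloor$ clusters. Let $T_a$ be the set of nodes in the clusters of the $a$-th piece. Let $\mathcal C$ consist of $\N_0$, the good edges inside these clusters, and one linking reaction for each two consecutive clusters of the same piece.

The set $R$ is rigid in $\N_0$. So each of the reactions \eqref{eq:link} in $\mathcal C$ shows that the unit vectors of $\X$ and $\X'$ agree modulo $C$. This gives (M1). The reactions of $\N_0$ avoid $D$, and each of the other reactions in $\mathcal C$ exchanges two nodes of the same set $T_a$ and has its partners outside $D$. So the indicator vector of $T_a$ is orthogonal to $C$, which gives (M2).

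\emph{Step 4: completing the minor.} The sets $T_a$ are independent of $\N_3$. For any $a,b,a',b'$, at least $(\theta n/k_n-4)^4/8$ proper reactions are of the kind required in (M3). The probability that $\N_3$ contains none of them is at most
\[
\exp\bigl(-\varepsilon n^{-3}(\theta n/k_n-4)^4\bigr)\le\exp\bigl(-\tfrac12\varepsilon\theta^4\log^4n\bigr).
\]
There are at most $n$ quadruples, so (M3) holds w.h.p. This proves (ii).

\medskip
The first assertion of (iii) follows from (ii) and Theorem~\ref{thm:minor}. Part (a) follows because every behaviour is exhibited by some polynomial vector field, and $k_n\to\infty$. For (b), consider
\begin{align*}
\dot x&=-y+x(1-x^2-y^2),\\
\dot y&=x+y(1-x^2-y^2),\\
\dot z_i&=z_i-z_i^3\qquad(1\le i\le j).
\end{align*}
This system has size $12+4j$ and has $2^j$ hyperbolic stable limit cycles. Take $j=\lfloor(k_n-12)/4\rfloor$.
\end{proof}

We remark that, for bounded $c$, the exponent $\frac14$ in (ii) cannot be improved. Condition (M3) requires of the order of $k^4$ reactions, and only $O(n)$ are present.

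For bounded $c$ and fixed $t$, moreover, w.h.p.\ every subnetwork with at most $t$ reactions has deficiency zero. Indeed, in a minimal dependent set of $t$ reactions every species occurs at least twice, so there are at most $2t$ species. The expected number of such sets is $O(n^{2t}p^t)=o(1)$. In particular, none of the oscillators in \cite{BH} appears as a subnetwork at the threshold.

Steps 3 and 4 follow a familiar pattern for finding complete minors in random graphs, see \cite{FKO}. The additional difficulty here is that the species which carry the dynamics cannot also be used to make their partners rigid. Steps 1 and 2 separate these two roles.

\section{Fully open networks}\label{sec:open}

Flow reactions can hold any species at a fixed concentration, so a large rigid set is no longer needed. The relevant constant is then the threshold for a giant component.

\begin{theorem}\label{thm:open}
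For the fully open extension of $\N(n,p)$ the following statements hold.
\begin{enumerate}[(i)]
\item If $\liminf c>\frac1{12}$, then w.h.p.\ it has a complete minor of order $k_n$, and all conclusions of Theorem~\ref{thm:main}(iii) hold for it.
\item If $\limsup c<\frac1{12}$, then, with probability bounded away from zero, it has at most one positive equilibrium for all rate constants. In particular, the conclusion of (i) fails.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (i), take two independent sets of proper reactions inside $\N(n,p)$, with probabilities $8c_1/n^3$ and $8\varepsilon/n^3$, where $c_1>\frac1{12}$ and $\varepsilon>0$ are constants. By Theorem~\ref{thm:hyper}(iii), the first set contains w.h.p.\ a loose path of linear length. Call a species a \emph{joint} if it lies in two consecutive reactions of this path. Divide the sequence of joints into $k_n$ consecutive blocks, each of size at least a constant times $n/k_n$.

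Let $\mathcal C$ consist of the flow reactions of all species that are not joints, and of the reactions of the path that connect two joints of the same block. Modulo $C$, the unit vectors of the joints in one block agree up to sign. Let $w_a$ be the vector that records these signs on the $a$-th block and vanishes elsewhere. Then $w_a\perp C$.

After changing its sign if necessary, $w_a$ equals $1$ on at least half of the block. Let $T_a$ be the set of joints where it equals $1$. Then (M1) and (M2) hold. The second set of reactions gives (M3), exactly as in Step 4 above. Theorem~\ref{thm:minor} gives the remaining assertions.

To prove (ii), note that two given species lie together in at most $3n^2/2$ proper reactions. So the expected number of cycles of length $j$ among the proper reactions is at most
\[
n^j(3n^2p/2)^j=(12c)^j .
\]
The sum over $j\ge2$ is bounded, and so is the expected number of improper reactions. The absence of a given cycle, or of a given improper reaction, is a decreasing event. By Harris' inequality, the probability that all of them are absent is bounded away from zero. On this event Theorem~\ref{thm:sr} applies.
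\end{proof}

Our rate constants are chosen after the network is known, and they range over many orders of magnitude. The results concern the capacity of a network, not its dynamics at typical rate constants. We end with some open questions.
\begin{enumerate}[(i)]
\item If random reactions are added one at a time, does the capacity for oscillation appear w.h.p.\ at the very step at which the deficiency becomes positive?
\item If irreversible reactions are drawn instead, does it appear as soon as every species is both produced and consumed?
\item For fully open networks with $c<\frac1{12}$, what is the limiting probability of admitting a limit cycle, and can chaos occur?
\end{enumerate}

\end{document}
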